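\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{Completely regular codes from cubic surfaces and the order of the $q$-ary Fon-Der-Flaass bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a completely regular code with covering radius $1$ in the Hamming graph $H(n,q)$ have the eigenvalue of index $d$ and a density that is not a multiple of $1/q$. Fon-Der-Flaass proved that $n-d\geq n/3$ for $q=2$, and $n-d\geq n/(q+1)$ was conjectured as the analogue for larger alphabets. By counting points on cubic surfaces, we construct such codes with $n-d=O(n/q^3)$ when $q$ runs over the powers of any fixed prime. This order is best possible. We also show that the corresponding conjecture on orthogonal arrays fails for all large $q$, by a factor tending to infinity.
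\end{abstract}

\section{Introduction}

Our aim is to find how far down the spectrum of $H(n,q)$ there are completely regular codes with covering radius $1$ whose parameters are not the obvious ones. These codes, also studied as equitable $2$-partitions and perfect $2$-colorings, are described by the index $d$ of their eigenvalue and the number $\gamma$ of code neighbours of a noncode vertex. The obvious parameters are those with $d\mid\gamma$. They are realized by the sets
\begin{equation}\label{e:obvious}
\{x\in\mathbb{Z}_q^n: x_1+\dots+x_d\in A\},\qquad |A|=\gamma/d .
\end{equation}

The parameters are known at the top of the spectrum. Meyerowitz \cite{Mey} treated $d=1$. The case $d=2$ was settled by Mogilnykh and Valyuzhenich \cite{MV} and by Mogilnykh, Taranenko and Vorob'ev \cite{MTV}; the difficult part of \cite{MTV} concerns odd $\gamma$, that is, the case $d\nmid\gamma$. At the bottom of the spectrum, for $d=n$, only the obvious parameters occur.

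A completely regular code with eigenvalue of index $d$ is an orthogonal array of strength $d-1$, and $d\mid\gamma$ holds exactly when its size is divisible by $q^{n-1}$. So the question makes sense for all codes. In the binary case it is answered by the following theorem.

\begin{theorem}\cite{FDF}\label{T:FDF}
If a code $C$ in $H(n,2)$ has strength $t$ and $|C|$ is not divisible by $2^{n-1}$, then $n-t-1\geq n/3$.
\end{theorem}

This bound is attained by completely regular codes, see \cite{KV}. Bespalov, Krotov, Matiushev, Taranenko and Vorob'ev \cite{BKMTV} posed the problem of extending it to $q>2$. They conjectured the inequality
\begin{equation}\label{e:conj}
n-t-1\geq\frac{n}{q+1}
\end{equation}
for completely regular codes with covering radius $1$ whose density has denominator greater than $q$ (Conjecture 1 in the arXiv version), and for all codes of size not divisible by $q^{n-1}$ (Conjecture 2(b)). Hamming codes of length $q+1$ give equality. The constant in (\ref{e:conj}) is not literally correct: an additive code in $H(7,4)$ of strength $5$ from the same paper has $n-t-1=n/7$. This example misses (\ref{e:conj}) only by a small factor, and leaves open whether $1/q$ is the right order of magnitude.

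We prove that it is not. For the powers $q$ of any fixed prime, the best constant that can replace $1/(q+1)$ in (\ref{e:conj}) has order $q^{-3}$, both for completely regular codes and for arbitrary codes (Theorem \ref{T:main}). The lower estimate is an elementary variance computation, and the substance of the paper is the construction that matches it. It uses a family of cubic surfaces over $\F_s$ built from the norm form of $\F_{s^3}$. Every surface of the family has $s^2+as+1$ points for an integer $a$ with $|a|\leq7$, while the average of $a$ is $1+s^{-2}$.

The paper proceeds as follows. Section \ref{S:Def} fixes the notation, and Section \ref{S:Faces} contains the lower estimate. In Section \ref{S:Count} we study the number of points on a norm hypersurface as a function on a Hamming graph. Section \ref{S:Constr} turns these functions into codes. Construction A uses conics and refutes both conjectures for every odd prime power $q$. Constructions B and C use cubic surfaces and give orthogonal arrays and completely regular codes, respectively. The main theorems are collected in Section \ref{S:Param}, where we also state what remains open; in particular, we do not determine the order for prime $q$.

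\section{Definitions}\label{S:Def}

The vertices of the {\it Hamming graph} $H(n,q)$ are the words of length $n$ over an alphabet $\mathcal A$ of size $q$. Two words are adjacent when they differ in one position. The eigenvalues of this graph are $\lambda_d(n,q)=n(q-1)-qd$, $0\leq d\leq n$. A {\it $j$-face} is obtained by fixing the symbols in $n-j$ positions; the other $j$ positions are {\it free}.

By a {\it code} we mean a nonempty proper set $C$ of vertices. We write $\chi_C$ for its characteristic function and $\mu=|C|/q^n$ for its {\it density}. The {\it strength} of $C$ is the largest $t$ for which all $(n-t)$-faces contain equally many words of $C$. We call $k=n-t-1$ the {\it defect} of $C$.

A code is {\it completely regular} (a CRC) {\it with covering radius $1$} if each codeword has the same number $\beta$ of neighbours outside the code and each other vertex has the same number $\gamma$ of neighbours in it. The number $n(q-1)-\beta-\gamma$ is the {\it eigenvalue} of the code. All CRCs below have covering radius $1$.

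Give $\mathcal A$ the structure of an abelian group. A character of $\mathcal A^n$ is a tuple $(\psi_1,\dots,\psi_n)$ of characters of $\mathcal A$, and its {\it zeros} are the positions $i$ with trivial $\psi_i$. A character with $n-d$ zeros is an eigenfunction for $\lambda_d(n,q)$. The {\it spectrum} of a function $f$ is the set of nontrivial characters that occur in its Fourier expansion, and $\bar f$ is the mean of $f$. The next facts are standard, see \cite{Del73,BKMTV}.

\begin{proposition}\label{P:spec}
1. The defect of a code $C$ is the maximum number of zeros of a character in the spectrum of $\chi_C$.

2. A code $C$ is a CRC with eigenvalue $\lambda_d(n,q)$ if and only if every character in the spectrum of $\chi_C$ has exactly $n-d$ zeros. In this case $\gamma=qd\mu$ and $\beta=qd(1-\mu)$.
\end{proposition}

We call a code {\it exceptional} if $q\mu$ is not an integer. For a CRC this means that $d\nmid\gamma$. An exceptional code has defect at least $1$. Put
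$$\eps(q)=\inf\frac kn,$$
where the infimum is over all $n$ and all exceptional codes in $H(n,q)$, and $k$ is the defect. Let $\eps^*(q)$ be the same infimum taken over exceptional CRCs. Then $\eps(q)\leq\eps^*(q)$, and both numbers equal $1/3$ for $q=2$.

For $\mathcal A=\F_s$ we fix a nontrivial additive character $\omega$. The characters of $\F_s^n$ are then $\omega(v_1x_1+\dots+v_nx_n)$, and the zeros are the positions with $v_i=0$. The symbol $[E]$ stands for $1$ if the statement $E$ is true and for $0$ otherwise.

\section{Distribution of exceptional codes by faces}\label{S:Faces}

The following estimate is the benchmark for our constructions.

\begin{proposition}\label{P:lower}
For every $q\geq2$ we have $\eps(q)\geq 4(q-1)/q^4$.
\end{proposition}

\begin{proof}
Let $C$ be an exceptional code of defect $k$. Let $j$ be the largest integer such that $q^j\mu$ is not an integer, so that $1\leq j<n$. Denote by $Z$ the number of codewords in a uniformly random $j$-face.

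The random variable $Z$ is integral, and the fractional part $\theta$ of its mean $q^j\mu$ is a nonzero multiple of $1/q$. Hence $\operatorname{Var}Z\geq\theta(1-\theta)\geq(q-1)/q^2$.

Given the set $J$ of free positions, $Z$ still has mean $q^j\mu$. Its variance is $q^{2j}\sum|\widehat{\chi_C}(\psi)|^2$, with the sum over the characters $\psi$ of the spectrum whose zeros include $J$. A fixed $\psi$ satisfies this condition with probability at most $\binom kj/\binom nj\leq(k/n)^j$. By Parseval's identity,
\begin{equation}\label{e:var}
\Bigl(\frac{q^2k}{n}\Bigr)^j\mu(1-\mu)\geq\frac{q-1}{q^2}.
\end{equation}
Thus $(q^2k/n)^j\geq4(q-1)/q^2$. The right-hand side is at most $1$, so it is also a lower bound for $q^2k/n$.
\end{proof}

Together with (\ref{e:obvious}), this describes the parameters in the lowest part of the spectrum: if $d>(1-\eps^*(q))n$ and $0<\gamma<qd$, then a CRC with eigenvalue $\lambda_d(n,q)$ and parameter $\gamma$ exists if and only if $d\mid\gamma$.

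\section{Counting functions of norm hypersurfaces}\label{S:Count}

Throughout this section $s$ is a prime power. We call a function $f$ on $\F_s^n$ {\it pure} if every character in its spectrum has exactly one zero. For example, any function of a linear form with exactly one zero coefficient is pure. We call $i$ a {\it gluing position} of $f$ if the average of $f$ over $x_i$ equals
$$\mathrm{const}+\tfrac1s[A=0],$$
where $A$ is an affine function of the other $n-1$ variables in which all these variables have nonzero coefficients.

Let $r\geq2$, let $K=\F_{s^r}$, and let $N$ and $\Tr$ be the norm and the trace from $K$ to $\F_s$. We view $K$ as the affine space $\F_s^r$ and write $z_i=z^{s^{i-1}}$ for $z\in K$, with indices modulo $r$. Over the algebraic closure, $z_1,\dots,z_r$ are independent linear coordinates on this space, and $N(z-a)=\prod_i(z_i-a_i)$.

Index the positions of $H(s^r+1,s)$ by $K\cup\{\infty\}$. To a word $x$ we assign
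$$P_x(z)=x_\infty+\sum_{a\in K}x_aN(z-a),\qquad L(x)=\sum_{a\in K}x_a .$$
The polynomial $P_x$ has degree at most $1$ in each $z_i$, and its part of degree $r$ is $L(x)N(z)$. Fix a polynomial $B$ over $\F_s$ of degree at most $r$ on $K$. Let $X_x\subset\mathbb P^r$ be defined by the homogenization of $P_x-B$ to degree $r$, and let $\nu(x)$ be the number of its $\F_s$-points.

\begin{lemma}\label{l:count}
The function $\nu/s$ is pure, every $a\in K$ is a gluing position of it, and
$$\bar\nu=s^{r-1}+\frac{1+s+\dots+s^{r-1}}{s}.$$
\end{lemma}

\begin{proof}
Let $B_r$ be the part of $B$ of degree $r$. For $c\in\F_s$ let $h(c)$ be the number of $\F_s$-points at infinity that satisfy $cN=B_r$. Then
\begin{equation}\label{e:nu}
\nu(x)=\sum_{z\in K}[P_x(z)=B(z)]+h(L(x)).
\end{equation}
The norm vanishes only at $0$. So, for fixed $z$, the only zero coefficient of the linear form $x\mapsto P_x(z)$ is in position $z$. The only zero coefficient of $L$ is in position $\infty$. Therefore $\nu$ is pure. Averaging (\ref{e:nu}) over $x_a$ preserves the term with $z=a$ and makes all other terms constant, which gives the second claim.

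Each term of the sum in (\ref{e:nu}) has mean $1/s$. Each of the $1+s+\dots+s^{r-1}$ points at infinity is counted in $h(c)$ for exactly one $c$. This gives $\bar\nu$.
\end{proof}

For $r=3$ we need $\nu$ to stay within $O(s)$ of $s^2$ at every word. The following fact is known; we derive it from the standard theory for completeness.

\begin{lemma}\label{l:weil}
Let $S$ be a cubic surface in $\mathbb P^3$ over $\F_s$. Suppose that over the algebraic closure its equation is irreducible and it has no point of multiplicity $3$. Then $S$ has $s^2+as+1$ rational points for an integer $a$ with $|a|\leq7$.
\end{lemma}

\begin{proof}
Suppose first that $S$ has a rational singular point. Moving it to $(0:0:0:1)$, we write the equation as $wQ+R=0$, where $w$ is the last coordinate and $Q,R$ are ternary forms of degrees $2$ and $3$. By assumption $Q\neq0$, and $Q,R$ are coprime. The conic $Q=0$ has $1+is$ rational points with $i\in\{0,1,2\}$. At most six of them, say $j$, satisfy $R=0$. Counting along the lines through the singular point, we find
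$$1+(s^2+s+1-1-is)+js=s^2+(1-i+j)s+1$$
points, as required.

Now let $S$ have no rational singular point. A general plane section of $S$ is an irreducible cubic and has at most one singular point. So a curve of singular points of $S$ would be a unique line, and this line would have rational points. Hence $S$ has isolated singularities and is normal. The minimal resolution $\widetilde S$ of a normal cubic surface that is not a cone is, over the algebraic closure, the blow-up of $\mathbb P^2$ in six possibly infinitely near points \cite{HW,CT}. By Weil's theorem \cite[\S27]{Manin}, $\widetilde S$ has $s^2+as+1$ rational points, where $a$ is the trace of Frobenius on the geometric Picard group $\mathbb Z^7$. This action has finite order, so $|a|\leq7$. The rational points of $S$ and $\widetilde S$ correspond bijectively.
\end{proof}

For $B=0$ the family $X_x$ contains triples of planes, and Lemma \ref{l:weil} does not apply. The point of the next lemma is that a suitable $B$ removes all degenerate members at once.

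\begin{lemma}\label{l:B}
Let $r=3$, and let $s$ be odd or $s\geq8$. There is a polynomial $B$ such that every surface $X_x$ satisfies the assumptions of Lemma \ref{l:weil}.
\end{lemma}

\begin{proof}
We work over the algebraic closure. It suffices to ensure two properties.

\begin{itemize}
\item[(i)] For every $c$, the plane cubic $cz_1z_2z_3=B_3$ contains no line.
\item[(ii)] For every $v=(v_1,v_2,v_3)$, one of the monomials $z_1^2,z_2^2,z_3^2$ occurs in $B(z+v)$.
\end{itemize}

Indeed, by (i) the section of $X_x$ at infinity is irreducible. Hence $X_x$ is irreducible and has no triple point at infinity. If $v$ is an affine triple point, then $P_x(z+v)-B(z+v)$ is homogeneous of degree $3$. This contradicts (ii), since $P_x(z+v)$ contains no $z_i^2$.

We refer to the lines $z_i=0$ as sides and to their intersections as corners.

{\it Case a: $s$ is odd.} Choose $b\in K\setminus\F_s$ and $u\in K$ with $\Tr(bu)\neq0$, and put
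$$B=\sum_{i=1}^3\bigl(b_iz_{i+1}z_{i+2}(z_{i+1}-z_{i+2})+u_iz_i^2\bigr).$$
This is a trace, so it is defined over $\F_s$. The coefficient of $z_i^2$ in $B(z+v)$ is $u_i+b_{i+2}v_{i+1}-b_{i+1}v_{i+2}$. The sum of these coefficients with weights $b_i$ is $\Tr(bu)\neq0$, which proves (ii).

The cubic in (i) meets the side $z_i=0$ only in two corners and in the point with $z_{i+1}=z_{i+2}$. Suppose that it contains a line. If the line avoids the corners, it passes through $(0:1:1)$, $(1:0:1)$ and $(1:1:0)$. These points are not collinear in odd characteristic. If the line passes through a corner, say $(0:0:1)$, then it is not a side and so must be $z_1=z_2$. On this line
$$cz_1z_2z_3-B_3=cz_1^2z_3-(b_1-b_2)z_1z_3(z_1-z_3),$$
which is nonzero because $b_1\neq b_2$. This proves (i).

{\it Case b: $s$ is even.} For $b\in K^*$, to be chosen below, put
$$B=\sum_{i=1}^3b_iz_i^2(z_i+z_{i+1}+1).$$
The coefficient of $z_i^2$ in $B(z+v)$ is $b_i(v_i+v_{i+1}+1)$. The sum of these coefficients with weights $b_i^{-1}$ is $1$, which proves (ii).

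Let $\kappa_i=b_{i+1}/b_i$. The cubic in (i) avoids the corners. It meets the side $z_{i+2}=0$ in the points where $w_i=z_i/z_{i+1}$ satisfies
\begin{equation}\label{e:side}
w_i^2(1+w_i)=\kappa_i .
\end{equation}
A line in the cubic has an equation with three nonzero coefficients. So it gives solutions of (\ref{e:side}) with $w_1w_2w_3=1$. Since $\kappa_1\kappa_2\kappa_3=1$, also $(1+w_1)(1+w_2)(1+w_3)=1$. Given $w=w_1\neq0,1$, these two equations determine the sum and the product of $w_2$ and $w_3$, and we get
$$\{w_2,w_3\}=\{1/(1+w),\,(1+w)/w\}.$$
By (\ref{e:side}) for $i=1,2$, the polynomial $w^3+w^2+\kappa_1$ then has a common root with
$$\kappa_2(1+w)^3+w\qquad\text{or}\qquad\kappa_2w^3+(1+w)^2 .$$

The two resultants are polynomials of degree at most $3$ in each of $\kappa_1,\kappa_2$. They are nonzero, since at $\kappa_2=0$ they equal $\kappa_1$ and $\kappa_1^2$. After the substitution $\kappa_2=\kappa_1^s$ they become nonzero polynomials in $\kappa_1$ of degree at most $3s+3$. On the other hand, $\kappa_1=b^{s-1}$ takes $s^2+s+1>6s+6$ values. So (i) holds for some $b$.
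\end{proof}

Pure functions can be joined so that their lengths add up while the fractional part $s^{-2}$ of the mean is preserved.

\begin{lemma}\label{l:glue}
Let $f(x,v)$ and $f'(x',v')$ be pure functions of $n$ and $n'$ variables. Suppose that their last positions $v$ and $v'$ are gluing positions, with affine functions $A(x)$ and $A'(x')$. Then
$$F(x,x',w)=f(x,w+A'(x'))+f'(x',w+A(x))-[A(x)=0]\,[A'(x')=0]$$
is a pure function of $n+n'-1$ variables, and $\bar F=\bar f+\bar f'-s^{-2}$. Every gluing position of $f'$ other than $v'$ is a gluing position of $F$.
\end{lemma}

\begin{proof}
Put $U=[A=0]-1/s$. Then $f=\bar f+U/s+f_1$, where each character of $f_1$ is nontrivial at $v$ and has exactly one zero among the positions of $x$. Write $f'=\bar f'+U'/s+f_1'$ in the same way. Since
$$[A=0]\,[A'=0]=UU'+(U+U')/s+s^{-2},$$
we obtain
$$F=\bar f+\bar f'-s^{-2}+f_1(x,w+A')+f_1'(x',w+A)-UU'.$$
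The characters of $f_1(x,w+A')$ are nontrivial at $w$ and at all positions of $x'$, so each of them has exactly one zero. The same holds for $f_1'(x',w+A)$. The only zero of a character of $UU'$ is $w$. This proves the first two claims.

Let $i\neq v'$ be a gluing position of $f'$, and average the definition of $F$ over $x_i'$. The first and the third terms together become constant. The second term becomes $\mathrm{const}+\frac1s[A''=0]$, where $A''$ is the affine function of the position $i$ with $w+A(x)$ substituted for $v'$. All variables except $x_i'$ have nonzero coefficients in $A''$.
\end{proof}

\begin{proposition}\label{P:g}
Let $s$ be a prime power other than $2$ and $4$, and let $l\geq1$. There is a pure function $g$ on $\F_s^{\,ls^3+1}$ with values in $\{0,1,\dots,15l-1\}$ and with mean $\bar g=9l-1+s^{-2}$.
\end{proposition}

\begin{proof}
Take $r=3$ and $B$ from Lemma \ref{l:B}, and put $e=(\nu-s^2-1)/s$. By Lemma \ref{l:weil}, $e$ takes integer values in $[-7,7]$. By Lemma \ref{l:count}, it is pure, has $s^3$ gluing positions, and has mean $1+s^{-2}$.

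Start from $e$ and apply Lemma \ref{l:glue} $l-1$ times, each time with a new copy of $e$ as $f'$. After every step a gluing position is still available. The result $F$ is a pure function of $ls^3+1$ variables. It has mean $l+s^{-2}$ and integer values in $[-8l+1,7l]$. Take $g=F+8l-1$.
\end{proof}

\section{Constructions of exceptional codes}\label{S:Constr}

{\bf Construction A (conics).}

\begin{theorem}\label{T:A}
For every odd prime power $q$ there is an exceptional CRC in $H(q^2+1,q)$ with eigenvalue $\lambda_{q^2}(q^2+1,q)$ and density $(q^2-q+2)/(2q^2)$.
\end{theorem}

\begin{proof}
Take $s=q$, $r=2$ and $B=\Tr(bz^2)$, where $N(b)$ is a nonsquare in $\F_q$. The quadratic part of $P_x-B$ is $L(x)z_1z_2-b_1z_1^2-b_2z_2^2$. Its discriminant $L(x)^2-4N(b)$ is never zero. So the conic $X_x$ has two distinct points at infinity, and the number $h=h(L(x))$ of rational ones is $0$ or $2$.

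If $X_x$ is smooth, then $\nu(x)=q+1$. Otherwise $X_x$ consists of two lines, one through each point at infinity. For $h=2$ the lines are rational and $\nu(x)=2q+1$. For $h=0$ they are conjugate and $\nu(x)=1$. Therefore
$$f(x)=\frac{\nu(x)-q-1}{q}+1-\frac{h(L(x))}{2}$$
takes only the values $0$ and $1$. By Lemma \ref{l:count} and its proof, $f$ is pure and
$$\bar f=\frac1{q^2}+1-\frac{q+1}{2q}=\frac{q-1}{2q}+\frac1{q^2}.$$
Its support is the required code by Proposition \ref{P:spec}.2.
\end{proof}

\begin{remark}
This code depends only on the four coefficients of $P_x$. It is therefore the preimage of a set in $\F_q^4$, which is an intriguing set of the elliptic affine polar graph. Bamberg, De Clerck and Durante \cite{BDD} studied such sets and their relation to hemisystems, and we claim no novelty for the set in $\F_q^4$.
\end{remark}

\noindent{\bf Construction B (cubic surfaces: orthogonal arrays).}

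\smallskip
The function $g$ of Proposition \ref{P:g} has more than two values. We convert it into a code by enlarging the alphabet, in the spirit of the splitting constructions of \cite{BKMTV}.

Let $s$, $l$ and $g$ be as in Proposition \ref{P:g}. Let $Y$ be an abelian group of order $m\geq15l-1$, and take $\mathcal A=\F_s\times Y$ and $q=sm$. For $0\leq j\leq m$ fix a subset $Y_j\subseteq Y$ of size $j$. Fourier expansion on $Y$ gives
\begin{equation}\label{e:Y}
[\sigma\in Y_j]=\frac jm+\sum_{\varphi\neq1}c_\varphi(j)\varphi(\sigma),\qquad\sigma\in Y,
\end{equation}
where $\varphi$ runs over the nontrivial characters of $Y$. Both codes below have density
\begin{equation}\label{e:mu}
\mu=\frac{\bar g}{m}=\frac{(9l-1)s^2+1}{qs}.
\end{equation}
They are exceptional, because $q\mu=(9l-1)s+1/s$.

\begin{theorem}\label{T:B}
Let $q=sm$, where $s\neq2,4$ is a prime power and $m\geq15l-1$, $l\geq1$. There is an exceptional code of defect $1$ in $H(ls^3+1,q)$.
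\end{theorem}

\begin{proof}
Put $n=ls^3+1$ and
$$C=\{(x,y)\in\F_s^n\times Y^n: y_1+\dots+y_n\in Y_{g(x)}\}.$$
By (\ref{e:Y}),
$$\chi_C=\frac{g(x)}m+\sum_{\varphi\neq1}c_\varphi(g(x))\,\varphi(y_1)\cdots\varphi(y_n).$$
The characters in the spectrum of the first term have one zero, and those of the other terms have none. So $C$ has density (\ref{e:mu}) and defect $1$.
\end{proof}

\noindent{\bf Construction C (cubic surfaces: completely regular codes).}

\smallskip
To obtain a CRC we must give all characters the same number of zeros.

\begin{theorem}\label{T:C}
Under the assumptions of Theorem \ref{T:B}, let $m$ divide $s$. Then there is an exceptional CRC in $H(n,q)$ with eigenvalue $\lambda_d(n,q)$, where
$$n=ls^4+s,\qquad d=ls^4,\qquad\gamma=ls^3\bigl((9l-1)s^2+1\bigr).$$
\end{theorem}

\begin{proof}
Choose $Y$ so that there is a surjective homomorphism $\pi$ from the additive group of $\F_s$ onto $Y$. Index the positions by the pairs $(i,u)$ with $1\leq i\leq ls^3+1$ and $u\in\F_s$. The positions with a common $i$ form a {\it block}. For a word with symbols $(x_{i,u},y_{i,u})$ put
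$$\xi_i=\sum_ux_{i,u},\qquad
\sigma=\sum_{i\leq s}\pi\Bigl(\sum_uu\,x_{i,u}\Bigr)+\sum_{i>s}\sum_uy_{i,u}.$$
Let $C$ consist of the words with $\sigma\in Y_{g(\xi)}$. By (\ref{e:Y}),
$$\chi_C=\frac{g(\xi)}m+\sum_{\varphi\neq1}c_\varphi(g(\xi))\,\varphi(\sigma).$$
We count the zeros of the characters on the right.

Since $g$ is pure, the zeros of a character in the spectrum of $g(\xi)$ form exactly one block. So there are $s$ of them.

For $\varphi\neq1$, the corresponding term is a linear combination of the characters $\omega(\sum_iv_i\xi_i)\,\varphi(\sigma)$ with $v_i\in\F_s$. Such a character has no zeros in the blocks $i>s$, where it is nontrivial on $Y$. As $\pi$ is surjective, $\varphi(\pi(a))=\omega(ca)$ for some $c\neq0$. So at a position $(i,u)$ with $i\leq s$ the character is $\omega((v_i+cu)x_{i,u})$. It is trivial for exactly one $u$ in each of these $s$ blocks. Again there are $s$ zeros.

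Thus $C$ has density (\ref{e:mu}). By Proposition \ref{P:spec}.2 it is a CRC with $d=n-s$ and $\gamma=qd\mu$.
\end{proof}

\begin{remark}
The densities in Theorems \ref{T:A} and \ref{T:C} have denominators $q^2$ and $qs$, so these codes satisfy the hypothesis of Conjecture 1 of \cite{BKMTV}. For example, Construction A gives a CRC with $\beta=15$ and $\gamma=12$ in $H(10,3)$, whereas (\ref{e:conj}) requires length at least $12$. For $q=256$, Construction C with $s=m=16$ and $l=1$ gives $n-d=n/4097$, against $n/257$ in (\ref{e:conj}).
\end{remark}

\section{The order of the bound in $H(n,q)$}\label{S:Param}

\begin{theorem}\label{T:main}
Let $p$ be a prime, and let $m$ be the least power of $p$ with $m\geq14$. For every power $q\geq m^2$ of $p$,
$$\frac{4(q-1)}{q^4}\leq\eps(q)\leq\eps^*(q)<\frac{28m^2}{q^3}.$$
In particular, $\eps(q)$ and $\eps^*(q)$ have order $q^{-3}$ as $q$ runs over the powers of $p$.
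\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{P:lower}. Put $s=q/m$ and $l=\lfloor(m+1)/15\rfloor$. Then $m\mid s$, $s\geq14$, $l\geq1$ and $15l-1\leq m\leq28l$. By Theorem \ref{T:C},
$$\eps^*(q)\leq\frac1{ls^3+1}<\frac{28}{ms^3}=\frac{28m^2}{q^3}.\qedhere$$
\end{proof}

For orthogonal arrays, the order $1/q$ fails along every sequence of alphabets.

\begin{theorem}\label{T:all}
1. If a prime power $s\neq2,4$ divides $q$ and $q/s\geq14$, then $\eps(q)<28/(qs^2)$.

2. As $q\to\infty$ through all integers, $\eps(q)=O\bigl(1/(q\log^2q)\bigr)$.
\end{theorem}

\begin{proof}
1. Apply Theorem \ref{T:B} with $m=q/s$ and $l=\lfloor(m+1)/15\rfloor\geq m/28$.

2. Let $q$ be large, and let $s_0$ be the largest prime power dividing $q$. Since $q$ divides $\operatorname{lcm}(1,\dots,s_0)$, Chebyshev's estimate gives $s_0\geq c\log q$ for an absolute constant $c>0$. If $q/s_0\geq14$, we apply the first statement with $s=s_0$.

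Now let $s_0>q/14$. If $s_0$ is even, the first statement with $s=s_0/16$ gives $\eps(q)=O(q^{-3})$. If $s_0$ is odd, map the alphabet onto $\F_{s_0}$ with fibres of equal size and take the preimage of the code of Theorem \ref{T:A}. This preserves the density and the strength. The denominator $s_0^2$ of the density does not divide $q$, so the preimage is exceptional and $\eps(q)\leq s_0^{-2}=O(q^{-2})$.
\end{proof}

Table 1 summarizes the constructions.

\begin{center}
Table 1. Exceptional codes of small defect in $H(n,q)$

\medskip
\begin{tabular}{|c|l|c|c|c|}
\hline
Construction & Alphabet & $n$ & Defect & Object\\
\hline
A & $q$ an odd prime power & $q^2+1$ & $1$ & CRC\\
B & $q=sm$, $m\geq15l-1$ & $ls^3+1$ & $1$ & orthogonal array\\
C & as in B, and $m\mid s$ & $ls^4+s$ & $s$ & CRC\\
\hline
\end{tabular}

\smallskip
Here $s$ is a prime power other than $2$ and $4$.
\end{center}

\begin{remark}
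Constructions B and C need a factorization $q=sm$ with $m\geq14$. For odd prime $q$ we obtain only
$$\frac{4(q-1)}{q^4}\leq\eps(q)\leq\eps^*(q)\leq\frac1{q^2+1},$$
and we do not know the true order. It also remains open whether the constant in the upper bound of Theorem \ref{T:main} can be taken independent of $p$. Finally, our codes have density greater than $1/q$, so they do not bear on Conjecture 2(a) of \cite{BKMTV}, which concerns arrays of smaller density.
\end{remark}

\end{document}
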